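# A short proof of the Hong–Liu–Xu limit theorems for additive functionals of Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Liu and Xu determined the fluctuations of additive functionals of self-similar Gaussian processes around the local time, using an "enhanced chaining argument". We prove all three of their main theorems by one short argument. The chaining is replaced by a Cauchy–Schwarz inequality and an algebraic identity. As by-products, one of their hypotheses on the process is redundant, and their central limit theorem holds whenever the limiting variance is finite.

## 1. The theorem

Let $Z$ be a real centred Gaussian process, self-similar of index $H$. Let $X$ have $d$ independent copies of $Z$ as its components, with $0<Hd<1$. The hypotheses of [HLX] are the following.

**(S)** There is $\kappa>0$ such that $\operatorname{Var}(Z_t\mid Z_{s_1},\dots,Z_{s_m})\ge\kappa(t-s_m)^{2H}$ whenever $0<s_1\le\dots\le s_m<t$.

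**(A)** The ratio $\operatorname{Var}(Z_{t+r}-Z_t)/r^{2H}$, which depends only on $r/t$, tends to some $\sigma>0$ as $r/t\to0$.

**(B)** The correlation of the increments of $Z$ over two disjoint intervals is at most $\psi(\eta)$ in absolute value if one interval is at least $\eta$ times as long as the other, or if the gap between them is at least $\eta$ times as long as both. Here $\psi(\eta)\to0$ as $\eta\to\infty$.

Fix $\lambda\in\mathbb R^d$, and let $p_\varepsilon$ be the heat kernel. As usual, the local time $L_t=L_t(\lambda)$ is the $L^2$ limit of $\int_0^tp_\varepsilon(X_s-\lambda)\,ds$ as $\varepsilon\to0$. Its derivatives are the limits of the $\lambda$-derivatives of this integral. The existence of these limits is proved below.

Let $0<\beta\le2$, and let $f\in L^1(\mathbb R^d)$ be real with $\int|f(z)||z|^\beta dz<\infty$. If $\beta>1$, assume also that $\int zf(z)\,dz=0$. This includes the class $\Theta^\beta$ of [HLX]. Write $\hat f(x)=\int e^{-ix\cdot z}f(z)\,dz$, and put

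$$
g=\hat f-\hat f(0),\qquad \alpha=\frac{1-Hd}{2H},\qquad J(s)=\frac1{(2\pi)^d}\int|g(y)|^2e^{-\sigma|y|^2s^{2H}/2}\,dy,
$$

$$
\Delta_n(t)=n^{Hd}\int_0^tf\big(n^H(X_s-\lambda)\big)\,ds-L_t\int f(z)\,dz .
$$

For $\beta\in\{1,2\}$ put $P(y)=\frac1\beta\int f(z)(z\cdot y)^\beta dz$. Let $W$ be a Brownian motion independent of $X$, and let $\Rightarrow$ denote convergence in law.

**Theorem** ([HLX], Theorems 1.1–1.3). *Assume (S), (A) and (B).*

*(i) If $H>\frac1{2\beta+d}$, that is $\alpha<\beta$, then $n^{H\alpha}\Delta_n\Rightarrow\sqrt{C_f}\,W(L_\cdot)$ in $C([0,\infty))$, where $C_f=2\int_0^\infty J(s)\,ds$.*

*(ii) If $\alpha=\beta\in\{1,2\}$, then $(\ln n)^{-1/2}n^{H\alpha}\Delta_n\Rightarrow\sqrt{D_f}\,W(L_\cdot)$ in $C([0,\infty))$, where*

$$
D_f=\lim_{n\to\infty}\frac2{\ln n}\int_0^nJ(s)\,ds=\frac{2}{(2\pi)^d\sigma^{1/(2H)}}\int P(y)^2e^{-|y|^2/2}\,dy .
$$

*(iii) If $\alpha>\beta\in\{1,2\}$, then for all $t>0$ and $1\le p<\infty$,*

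$$
n^{H\beta}\Delta_n(t)\to\frac1\beta\int f(z)\,(z\cdot\nabla_\lambda)^\beta L_t(\lambda)\,dz\quad\text{in }L^p .
$$

Numbering refers to the arXiv version of [HLX], where the factor $n^{Hd}$ is misprinted as $n^H$ in Theorem 1.3.

### Previous work

The Brownian case is due to Papanicolaou, Stroock and Varadhan [PSV], and Rosen [R] proved analogues for stable processes. For fractional Brownian motion with $\int f=0$ and $\lambda=0$, the central limit theorem was proved by Hu, Nualart and Xu [HNX] for $H>1/(d+1)$. Nualart and Xu [NX] reached $H>1/(d+2)$ by introducing the chaining argument. Jaramillo, Nourdin, Nualart and Peccati [JNNP] treated all $H$ for one-dimensional fractional Brownian motion. For $H\ge1/3$ they obtained finite-dimensional convergence from the Clark–Ocone formula.

The only proof of the full theorem that I know is the one in [HLX]. It uses chaining estimates in eight cases, each with its own bookkeeping of exponents. It then needs mixed moments, a separate truncation of the time domain for each of (i) and (ii), and a multivariate moment problem.

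### What is new

The proof in Sections 2–5 needs none of those steps. It rests on two observations.

1. There is a finite measure $\mu$ on frequency space such that one Cauchy–Schwarz inequality bounds every moment of an additive functional by an $L^2(\mu)$ norm. This gives the local time, tightness and part (iii).
2. The rescaled versions $q_n$ of $g$ satisfy $q_n(x-y)=q_n(x)+q_n(-y)+o(1)$ in $L^2(\mu\otimes\mu)$. After this substitution, at most one term of each moment survives. This gives (i) and (ii) together.

Section 6, which is not needed for the theorem, proves the two by-products.

The Fourier moment formula is the one used in [NX], and the rescaling of alternate time gaps comes from [HNX]. Lemma 1 is a classical argument going back to Berman [Be], and inequality (5) is an elementary case of Finner's inequality [F]. All of these are proved here.

Beyond basic analysis, we quote only Kolmogorov's continuity and tightness criteria, the Cramér–Wold device, and the scalar method of moments [Bi, §30]. The last says that if $\mathbb E\cosh(\theta Y)<\infty$ for some $\theta>0$ and all moments of $Y_n$ converge to those of $Y$, then $Y_n\Rightarrow Y$.

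It suffices to work on a fixed interval $[0,T]$. Constants $C$ may change from line to line and never depend on $n$.

## 2. One bound for all moments

**Lemma 1.** *Let $0=s_0<s_1<\dots<s_m$ and $r_j=s_j-s_{j-1}$. There is $c_m\in(0,\sigma]$, independent of the times, such that for all $x_j\in\mathbb R^d$,*

$$
\det\operatorname{Cov}(Z_{s_1},\dots,Z_{s_m})\ge\prod_j\kappa r_j^{2H},\qquad
\operatorname{Var}\Big(\sum_jx_j\cdot(X_{s_j}-X_{s_{j-1}})\Big)\ge c_m\sum_j|x_j|^2r_j^{2H}. \tag{1}
$$

*Proof.* We have $Z_0=0$ and $\operatorname{Var}Z_t=t^{2H}\operatorname{Var}Z_1$, and (S) gives $\operatorname{Var}Z_1\ge\kappa$. The determinant is the product of the successive conditional variances, so the first bound follows from (S).

Next, $\operatorname{Var}(Z_{t+r}-Z_t)\le Cr^{2H}$. This follows from (A) when $r/t$ is small, and from the triangle inequality otherwise. In particular, we may take $X$ continuous. The covariance matrix of the variables $r_j^{-H}(Z_{s_j}-Z_{s_{j-1}})$ thus has determinant at least $\kappa^m$ and trace at most $Cm$. Its least eigenvalue is therefore at least $\kappa^m/(Cm)^{m-1}$. Summing over the $d$ components gives the second bound. ∎

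### The measure

For $\tau>0$ put

$$
w_\tau(x)=\int_0^\tau e^{-\sigma|x|^2u^{2H}/2}\,du,\qquad \mu_\tau(dx)=(2\pi)^{-d}w_\tau(x)\,dx .
$$

Integrating in $x$ first gives

$$
\mu_\tau(\mathbb R^d)=C\tau^{2H\alpha},\qquad \int|x|^\gamma\,d\mu_\tau<\infty\quad(0\le\gamma<2\alpha). \tag{2}
$$

Rescaling $u$ gives

$$
w_\tau(\theta x)\le\theta^{-1/H}w_\tau(x)\qquad(0<\theta\le1). \tag{3}
$$

The function $w_\tau$ is radially decreasing, and one of $|y|$, $|x-y|$ is at least $|x|/2$. Hence $(w_\tau*w_\tau)(x)\le2w_\tau(x/2)\int w_\tau$. With (2) and (3), this shows that for every measurable $q$,

$$
\iint|q(x-y)|^2\,\mu_\tau(dx)\mu_\tau(dy)\le C\tau^{2H\alpha}\int|q|^2\,d\mu_\tau . \tag{4}
$$

We also have, with norms in $L^2(\mu_\tau)$ or $L^2(\mu_\tau\otimes\mu_\tau)$,

$$
\int\big|G_0(x_1)\,G_1(x_1,x_2)\cdots G_{m-1}(x_{m-1},x_m)\,G_m(x_m)\big|\,d\mu_\tau^{\otimes m}\le\prod_{j=0}^m\|G_j\|_2 . \tag{5}
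$$

To see this, apply Cauchy–Schwarz to the product of the even-numbered factors and the product of the odd-numbered factors. Each variable occurs exactly once in each product, so both resulting integrals factorize.

Write $w=w_T$ and $\mu=\mu_T$. Let $\mathcal H$ be the real Hilbert space of all $q\in L^2(\mu)$ with $q(-x)=\overline{q(x)}$, and let $\|q\|$ be its norm. Fourier transforms of real Schwartz functions are dense in $\mathcal H$.

### The moment formula

Let $h$ be a real step function vanishing outside $[0,T]$. For a real Schwartz function $\varphi$, define

$$
I(\hat\varphi,h)=\int_0^Th(s)\,\varphi(X_s-\lambda)\,ds . \tag{6}
$$

For $x=(x_1,\dots,x_m)\in(\mathbb R^d)^m$, define

$$
\Phi_m^h(x)=\int_{0=s_0<s_1<\dots<s_m}\prod_{j=1}^mh(s_j)\,\exp\Big(-\frac12\operatorname{Var}\sum_{j=1}^mx_j\cdot(X_{s_j}-X_{s_{j-1}})\Big)\,ds,
$$

$$
K_m^h(x)=\frac{e^{-i\lambda\cdot x_1}\,\Phi_m^h(x)}{w(x_1)\cdots w(x_m)} .
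$$

**Lemma 2.** *The kernel $K_m^h$ is bounded. The map $I(\cdot,h)$ extends to a continuous linear map $\mathcal H\to L^p$ for every $p<\infty$. For $q\in\mathcal H$,*

$$
\mathbb E\,I(q,h)^m=m!\int q(x_1-x_2)\cdots q(x_{m-1}-x_m)\,q(x_m)\,K_m^h(x)\,d\mu^{\otimes m}. \tag{7}
$$

*If $h$ vanishes outside an interval of length $\tau\le T$, then*

$$
\|I(q,h)\|_{L^p}\le C_p\,\|h\|_\infty\,\tau^{H\alpha}\,\|q\|. \tag{8}
$$

*Proof.* Insert (1) into $\Phi_m^h$ and integrate over the gaps $r_j$. Each gap ranges within an interval of length $\tau$, and $e^{-c_m|x_j|^2r^{2H}/2}$ decreases in $r$. So (3) gives

$$
|\Phi_m^h(x)|\le C_m\|h\|_\infty^m\,w_\tau(x_1)\cdots w_\tau(x_m). \tag{9}
$$

Taking $\tau=T$ shows that $K_m^h$ is bounded.

Now let $q=\hat\varphi$ with $\varphi$ real and Schwartz. By Fourier inversion,

$$
\mathbb E\,I(q,h)^m=\frac{m!}{(2\pi)^{md}}\int_{s_1<\dots<s_m}\int\prod_jh(s_j)q(\xi_j)\;\mathbb E\,e^{i\sum_j\xi_j\cdot(X_{s_j}-\lambda)}\,d\xi\,ds .
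$$

The substitution $x_j=\xi_j+\dots+\xi_m$ turns this into (7). Apply (9), then (5) with $G_0=1$, then (2) and (4). Since $\mu_\tau\le\mu$, we obtain

$$
|\mathbb E\,I(q,h)^m|\le C_m\|h\|_\infty^m\cdot\tau^{H\alpha}\cdot\big(\tau^{H\alpha}\|q\|\big)^{m-1}\cdot\|q\| .
$$

Taking $m$ even proves (8), and hence the extension. Formula (7) extends too, because its right side is continuous on $\mathcal H$ by (4) and (5). ∎

Write $I_t(q)=I(q,\mathbf 1_{[0,t]})$. By (8) and Kolmogorov's criterion, this process has a continuous version, which we use. We record two further consequences.

First, (6) holds for every real $\varphi\in L^1$, because both sides are continuous from $L^1(\mathbb R^d)$ to $L^1(\mathbb P)$. On the left, $\|\hat\varphi\|\le C\|\varphi\|_{L^1}$. On the right, $X_s$ has a density bounded by $Cs^{-Hd}$, which is integrable on $[0,T]$.

Second, $\hat p_\varepsilon\to1$ in $\mathcal H$. So the local time exists as a limit in every $L^p$, and $L_t=I_t(1)$. Combining the two facts,

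$$
\Delta_n(t)=I_t\big(g(n^{-H}\,\cdot)\big). \tag{10}
$$

Finally, by (1) the density of $(X_{s_1},\dots,X_{s_k})$ is at most $\prod_j(2\pi\kappa r_j^{2H})^{-d/2}$. This also bounds $\mathbb E\prod_jp_\varepsilon(X_{s_j}-\lambda)$. Integrating over the times and letting $\varepsilon\to0$ gives

$$
\mathbb E\,L_T^k\le k!\,C^k,\qquad\text{with $C$ independent of $k$.} \tag{11}
$$

## 3. The kernel at high frequencies

**Lemma 3.** *For fixed $y_1,\dots,y_k\in\mathbb R^d$,*

$$
K_{2k}^h(y_1,\zeta_1,\dots,y_k,\zeta_k)\to K_k^{h^2}(y_1,\dots,y_k)\qquad\text{as }\min_j|\zeta_j|\to\infty .
$$

*Proof.* Put $\delta_j=|\zeta_j|^{-1/H}$, and substitute $s_{2j-1}=t_j$ and $s_{2j}=t_j+\delta_ju_j$. Then

$$
\frac{\Phi_{2k}^h}{\delta_1\cdots\delta_k}=\int_{(0,\infty)^k}\int_{0<t_1<\dots<t_k<T}\chi\prod_jh(t_j)h(t_j+\delta_ju_j)\;e^{-\frac12\operatorname{Var}\sum_j(U_j+V_j)}\,dt\,du .
$$

Here $\chi$ is the indicator that $s_{2j}<t_{j+1}$ for all $j<k$, and

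$$
U_j=y_j\cdot(X_{t_j}-X_{s_{2j-2}}),\qquad V_j=\zeta_j\cdot(X_{t_j+\delta_ju_j}-X_{t_j}).
$$

By (1), the integrand is dominated by the integrable function $C\prod_je^{-c_{2k}u_j^{2H}/2}$.

Fix $(t,u)$ with no $t_j$ at a jump of $h$, and put $t_0=0$. As all $\delta_j\to0$, the following hold.

- Eventually $\chi=1$ and $h(t_j+\delta_ju_j)=h(t_j)$.
- $U_j\to y_j\cdot(X_{t_j}-X_{t_{j-1}})$ in $L^2$.
- $\operatorname{Var}V_j\to\sigma u_j^{2H}$, by (A).
- $\operatorname{Cov}(V_j,U_l)\to0$ for all $l$, by (B), since the ratio of the two lengths tends to $0$. By $L^2$-continuity, (B) also covers intervals that touch or start at $0$.
- $\operatorname{Cov}(V_j,V_l)\to0$ for $l\ne j$, by (B), since both lengths tend to $0$ while the gap tends to $|t_j-t_l|>0$.

By dominated convergence, the integral tends to $b^k\Phi_k^{h^2}(y)$, where $b=\int_0^\infty e^{-\sigma u^{2H}/2}du$. Since also $w(\zeta_j)/\delta_j\to b$, the lemma follows. ∎

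## 4. A general central limit theorem

For a function $q$ on $\mathbb R^d$, put

$$
R_q(x,y)=q(x-y)-q(x)-q(-y).
$$

**Proposition 4.** *Suppose that $q_n\in\mathcal H$ satisfy*

*(a) $\|q_n\|^2\to v<\infty$;*

*(b) $\int_{|x|\le M}|q_n|^2\,d\mu\to0$ for every $M$;*

*(c) $R_{q_n}\to0$ in $L^2(\mu\otimes\mu)$.*

*Then $I_\cdot(q_n)\Rightarrow\sqrt{2v}\,W(L_\cdot)$ in $C([0,T])$.*

*Proof.* By (8) and (a), $\|I_t(q_n)-I_s(q_n)\|_{L^p}\le C_p|t-s|^{H\alpha}$ for every $p$. As $I_0(q_n)=0$, the sequence is tight.

Let $h=\sum_ja_j\mathbf 1_{[0,t_j]}$. By the Cramér–Wold device, it remains to show that

$$
I(q_n,h)\Rightarrow Y:=\sqrt{2v}\sum_ja_jW(L_{t_j}).
$$

Given $X$, the variable $Y$ is centred Gaussian with variance $2v\sum_{j,l}a_ja_lL_{t_j\wedge t_l}=2v\,I(1,h^2)$. So its odd moments vanish, and by (7),

$$
\mathbb E\,Y^{2k}=\frac{(2k)!}{k!}\,v^k\,\mathbb E\,I(1,h^2)^k=(2k)!\,v^k\int K_k^{h^2}\,d\mu^{\otimes k}. \tag{12}
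$$

By (11), $\mathbb EY^{2k}\le(2k)!\,C^k$. Thus $\mathbb E\cosh(\theta Y)<\infty$ for small $\theta$, and it suffices to prove convergence of moments.

In (7), replace each factor $q_n(x_j-x_{j+1})$ by $q_n(x_j)+q_n(-x_{j+1})$. The old and new factors are bounded in $L^2(\mu\otimes\mu)$, and $K_m^h$ is bounded. By (5), each replacement therefore costs $O(\|R_{q_n}\|_2)$. Hence

$$
\mathbb E\,I(q_n,h)^m=m!\int\prod_{j=1}^{m-1}\big(q_n(x_j)+q_n(-x_{j+1})\big)\;q_n(x_m)\,K_m^h(x)\,d\mu^{\otimes m}+o(1).
$$

Expand the product. In each term, each variable $x_j$ occurs in zero, one or two of the factors $q_n$. By Cauchy–Schwarz and (b),

$$
\int|q_n|\,d\mu\le o(1)+\|q_n\|\,\mu(|x|>M)^{1/2}\quad\text{for every }M,
$$

so $\int|q_n|\,d\mu\to0$. Since $K_m^h$ and $\|q_n\|$ are bounded, every term in which some variable occurs exactly once tends to $0$.

Consider a term in which no variable occurs exactly once. The variable $x_1$ is available only in the first factor, so that factor must supply $x_2$. The second factor must then also supply $x_2$. Now $x_3$ is available only in the third factor, and the argument repeats.

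If $m$ is odd, this leaves $x_m$ occurring once. So there is no such term, and the moment tends to $0$. If $m=2k$, there is exactly one such term, and

$$
\mathbb E\,I(q_n,h)^{2k}=(2k)!\int Q(\zeta)\prod_{j=1}^k|q_n(\zeta_j)|^2\,\mu(d\zeta_j)+o(1),
$$

where $Q(\zeta)=\int K_{2k}^h(y_1,\zeta_1,\dots,y_k,\zeta_k)\,\mu^{\otimes k}(dy)$.

The function $Q$ is bounded. By Lemma 3 and bounded convergence, it tends to $\int K_k^{h^2}d\mu^{\otimes k}$ as $\min_j|\zeta_j|\to\infty$. By (a), the total mass of $(|q_n|^2\mu)^{\otimes k}$ tends to $v^k$. By (b), its mass on $\{\min_j|\zeta_j|\le M\}$ tends to $0$. So the moment converges to (12). ∎

## 5. Proof of the theorem

We use $|e^{iu}-1|\le2|u|^\theta$ for $0\le\theta\le1$, and $|e^{iu}-1-iu|\le2|u|^\theta$ for $1\le\theta\le2$. Since $g$ is bounded, the assumptions on $f$ give

$$
|g(x)|\le C|x|^\gamma\qquad(0\le\gamma\le\beta). \tag{13}
$$

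For $\beta\in\{1,2\}$, the same bounds and dominated convergence give

$$
\varepsilon^{-\beta}g(\varepsilon x)\to(-i)^\beta P(x)\qquad(\varepsilon\downarrow0). \tag{14}
$$

**Parts (i) and (ii).** Put $\ell_n=1$ in case (i) and $\ell_n=\ln n$ in case (ii). By (10), the normalized process is $I_\cdot(q_n)$ with

$$
q_n(x)=\ell_n^{-1/2}n^{H\alpha}g(n^{-H}x).
$$

We check the hypotheses of Proposition 4.

Since $2H\alpha+Hd=1$, a change of variables gives

$$
\|q_n\|^2=\frac1{\ell_n}\int_0^{nT}J(s)\,ds . \tag{15}
$$

By (13), $J(s)\le C\min(s^{-Hd},s^{-H(d+2\beta)})$. In case (i), $J$ is therefore integrable, and (a) holds with $2v=C_f$. In case (ii), (13) and (14) give, as $s\to\infty$,

$$
sJ(s)=\int\big|s^{H\beta}g(s^{-H}y)\big|^2e^{-\sigma|y|^2/2}\frac{dy}{(2\pi)^d}\;\to\;\frac{1}{(2\pi)^d\sigma^{1/(2H)}}\int P(y)^2e^{-|y|^2/2}\,dy .
$$

So the two expressions for $D_f$ agree, and (a) holds with $2v=D_f$.

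For (b) and (c), we use the identity

$$
R_g(x,y)=\int f(z)\,(e^{-ix\cdot z}-1)(e^{iy\cdot z}-1)\,dz .
$$

Take $\gamma=\min(\beta,3\alpha/2)$. As $\gamma/2\le1$, the identity gives $|R_g(x,y)|\le C|x|^{\gamma/2}|y|^{\gamma/2}$. Together with (13), this yields

$$
|q_n(x)|\le C\varepsilon_n|x|^\gamma,\qquad |R_{q_n}(x,y)|^2\le C\varepsilon_n^2\,|x|^\gamma|y|^\gamma,\qquad\text{where }\varepsilon_n=\ell_n^{-1/2}n^{H(\alpha-\gamma)}.
$$

In case (i), $\gamma>\alpha$. In case (ii), $\gamma=\alpha$ and $\ell_n\to\infty$. In both cases $\varepsilon_n\to0$, which gives (b). Since $\gamma<2\alpha$, (2) gives (c). Proposition 4 now proves (i) and (ii).

**Part (iii).** Since $\beta<\alpha$, (2) shows that $|x|^\beta\in L^2(\mu)$. For a multi-index $\mathbf k$ of order $\beta$, (6) gives

$$
\partial_\lambda^{\mathbf k}\int_0^tp_\varepsilon(X_s-\lambda)\,ds=I_t\big((-ix)^{\mathbf k}\hat p_\varepsilon\big).
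$$

By (8), the derivative $\partial_\lambda^{\mathbf k}L_t$ therefore exists and equals $I_t((-ix)^{\mathbf k})$. By (13), (14) and dominated convergence, $n^{H\beta}g(n^{-H}\,\cdot)\to(-i)^\beta P$ in $\mathcal H$. So (8) and (10) give, in every $L^p$,

$$
n^{H\beta}\Delta_n(t)\to I_t\big((-i)^\beta P\big)=\frac1\beta\int f(z)\,(z\cdot\nabla_\lambda)^\beta L_t(\lambda)\,dz .
$$

This completes the proof of the theorem. ∎

## 6. Two by-products

**Proposition 5.** *For every $H<1/d$, the conclusion of (i) holds for every real $f\in L^1(\mathbb R^d)$ with $C_f<\infty$.*

*Proof.* Take $q_n$ as above with $\ell_n=1$. Then (15) gives (a). Define $\mu_\infty$ by taking $\tau=\infty$, so that $C_f=2\int|g|^2d\mu_\infty$. For every Borel set $B$, scaling gives

$$
\int_B|q_n|^2\,d\mu\le\int_{n^{-H}B}|g|^2\,d\mu_\infty .
$$

This proves (b). With (4), it also shows that the linear maps $g\mapsto R_{q_n}$ are uniformly bounded from $L^2(\mu_\infty)$ to $L^2(\mu\otimes\mu)$. By density, it suffices to check (c) for $g\in C_c^\infty(\mathbb R^d\setminus\{0\})$.

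For such $g$, the function $R_g$ vanishes near $(0,0)$, and $|R_g(x,y)|\le C\min(1,|x|,|y|)$. With $\theta=\min(1,\alpha/2)$ and $\theta'=\alpha-\theta/2$, it follows that

$$
|R_g(x,y)|\le C\big(|x|^{\theta'}|y|^\theta+|x|^\theta|y|^{\theta'}\big).
$$

Both exponents are less than $\alpha$, so (2) gives $\|R_{q_n}\|_2\le Cn^{-H\theta/2}\to0$. ∎

**Proposition 6.** *The theorem and Proposition 5 hold without hypothesis (B).*

*Proof.* Hypothesis (B) was used only for the covariances in Lemma 3. There it is enough that, for each fixed $u$, they tend to $0$ in Lebesgue measure as functions of $t$.

Put $N_\delta(t)=\delta^{-H}(Z_{t+\delta}-Z_t)$. These variables are bounded in $L^2$. We claim that

$$
\omega(\delta):=\sup_{\|Y\|_{L^2}\le1}\int_0^T\big(\mathbb E[YN_\delta(t)]\big)^2\,dt\to0\qquad(\delta\to0). \tag{16}
$$

Fix an integer $M$, and let $\Gamma_\delta(t)$ be the covariance matrix of $N_\delta(t+j\delta)$, $0\le j<M$. By polarization and (A), for $t>0$ its entries converge to $\sigma\rho(j-l)$, where

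$$
\rho(l)=\tfrac12\big(|l+1|^{2H}+|l-1|^{2H}-2|l|^{2H}\big).
$$

For $\|Y\|_{L^2}\le1$ we have $\sum_{j<M}(\mathbb E[YN_\delta(t+j\delta)])^2\le\|\Gamma_\delta(t)\|_{\rm op}$. Integrate this over $[0,T]$. Each shift by $j\delta$ changes the integral by $O(M\delta)$, so

$$
\limsup_{\delta\to0}\omega(\delta)\le\frac{T\sigma}M\sum_{|l|<M}|\rho(l)| .
$$

Since $H<1$, we have $\rho(l)\to0$. Letting $M\to\infty$ proves (16).

For $l\ne j$, apply (16) in the variable $t_j$ with the other times fixed. It shows that $\operatorname{Cov}(V_j,V_l)$ and $\operatorname{Cov}(V_j,X_{t_l})$ tend to $0$ in measure. Also $\operatorname{Cov}(V_j,X_{t_j})\to0$, because for $t>0$,

$$
2\,\mathbb E[Z_t(Z_{t+\delta}-Z_t)]=\big((t+\delta)^{2H}-t^{2H}\big)\operatorname{Var}Z_1-\operatorname{Var}(Z_{t+\delta}-Z_t)=o(\delta^H).
$$

Finally, $U_l\to y_l\cdot(X_{t_l}-X_{t_{l-1}})$ in $L^2$ and $V_j$ is bounded in $L^2$. Hence $\operatorname{Cov}(V_j,U_l)\to0$ in measure for all $l$. ∎

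## References

[Be] S. M. Berman, Local nondeterminism and local times of Gaussian processes, *Indiana Univ. Math. J.* 23 (1973).

[Bi] P. Billingsley, *Probability and Measure*, 3rd ed., Wiley, 1995.

[F] H. Finner, A generalization of Hölder's inequality and some probability inequalities, *Ann. Probab.* 20 (1992), 1893–1901.

[HLX] M. Hong, H. Liu and F. Xu, Limit theorems for additive functionals of some self-similar Gaussian processes, *Ann. Appl. Probab.* 34 (2024), 5462–5497; arXiv:2305.13146.

[HNX] Y. Hu, D. Nualart and F. Xu, Central limit theorem for an additive functional of the fractional Brownian motion, *Ann. Probab.* 42 (2014), 168–203; arXiv:1111.4419.

[JNNP] A. Jaramillo, I. Nourdin, D. Nualart and G. Peccati, Limit theorems for additive functionals of the fractional Brownian motion, *Ann. Probab.* 51 (2023); arXiv:2107.14294.

[NX] D. Nualart and F. Xu, Central limit theorem for an additive functional of the fractional Brownian motion II, *Electron. Commun. Probab.* 18 (2013); arXiv:1304.6426.

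[PSV] G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, Martingale approach to some limit theorems, *Duke Univ. Math. Ser.* III, 1977.

[R] J. Rosen, Second order limit laws for the local times of stable processes, *Séminaire de Probabilités* 25 (1991), 407–424.
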